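# Derived lattices: what they inherit and what they do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santocanale proved that the components of the poset of covers of a finite semidistributive lattice $L$, its *derived lattices*, are semidistributive, and that they are bounded if $L$ is. He asked whether they can be obtained by homomorphic images, sublattices and products. We extend his theorem to infinite lattices, to one-sided hypotheses and to a syntactically defined class of laws. We prove that this class accounts for every inherited system of identities or quasi-identities. We then answer his question negatively: a single nontrivial identity defines a variety whose finite semidistributive (respectively bounded) members have *all* finite semidistributive (respectively bounded) lattices among their derived lattices.

## 1. Introduction

A lattice is *join-semidistributive* if $a\vee b=a\vee c$ implies $a\vee b=a\vee(b\wedge c)$. *Meet-semidistributivity* is the dual condition, and *semidistributive* means both. A complete lattice is *completely semidistributive* if $a\vee b=c$ for all $b$ in a nonempty set $X$ implies $a\vee\bigwedge X=c$, and dually.

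A lattice $L$ is *lower bounded* if, for every homomorphism $h$ from a finitely generated free lattice to $L$ and every $w\in L$, the set $\{t: h(t)\ge w\}$ is empty or has a least element. For finitely generated lattices this is McKenzie's usual notion [FJN, Theorem 2.13]. *Upper bounded* is dual, and *bounded* means both. Finite bounded lattices, also called congruence uniform, are semidistributive, and their class is closed under sublattices and finite products [FJN, Chapter II].

Let $\operatorname{Cov}(L)$ be the set of covers $\gamma=(\gamma_0,\gamma_1)$ of $L$, ordered by
$$\gamma\le\delta\iff \gamma_0=\gamma_1\wedge\delta_0\ \text{ and }\ \delta_1=\gamma_1\vee\delta_0 .$$

### Previous results

**Theorem (Santocanale [S, §6]).** *If $L$ is finite and semidistributive, every connected component of $\operatorname{Cov}(L)$ is a semidistributive lattice. If $L$ is also bounded, so is every component.*

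These components are the *derived lattices* of $L$. Santocanale's intermediate results also cover join-semidistributivity of the principal ideals of $\operatorname{Cov}(L)$ for finite join-semidistributive $L$. In [S, §7] he leaves open "whether derived lattices are constructible by means of standard operations such as homomorphic images, subalgebras and products".

The closest later work is that of Reading, Speyer and Thomas [RST], who represent finite semidistributive lattices and their intervals by directed graphs. We use their representation. To my knowledge, Santocanale's theorem has not been strengthened and his problem has remained open.

### New results

Colour each variable $0$ or $1$, and colour terms by evaluating them in the lattice $\mathbf 2=\{0<1\}$.

- A term is *polarized* if each subterm that is a join has colour $1$ and each subterm that is a meet has colour $0$.
- An inequality $s\le t$ is *polarized* if both terms are, and the colour of $s$ is at most that of $t$.
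- A universal sentence, written with inequalities as its atomic formulas, is *polarized* if one colouring polarizes all its inequalities.

**Theorem 1 (inheritance).** *Let $L$ be a lattice of any cardinality that is join-semidistributive or meet-semidistributive. Every interval $[\gamma,\delta]$ of $\operatorname{Cov}(L)$ is a lattice, and it inherits from $L$ each of the following properties separately:*

*(a) every polarized universal sentence, in particular either semidistributive law, each Jónsson–Rival identity, $n$-distributivity and its dual, and Whitman's condition;*

*(b) lower boundedness, and upper boundedness;*

*(c) complete semidistributivity.*

*If $L$ is completely semidistributive or free, every component of $\operatorname{Cov}(L)$ is such an interval.*

This contains Santocanale's theorem. It also applies to the lattice of torsion classes of any finite-dimensional algebra, which is completely semidistributive [DIRRT] and often infinite.

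Part (a) has a converse.

**Theorem 2 (the inherited laws).** *Let $\mathcal K$ be the class of finite semidistributive lattices, or the class of finite bounded lattices. For a set $\Sigma$ of identities (respectively quasi-identities), the following are equivalent:*

*(i) whenever $L\in\mathcal K$ satisfies $\Sigma$, so do all its derived lattices;*

*(ii) on $\mathcal K$, the set $\Sigma$ is equivalent to a set of polarized identities (respectively quasi-identities).*

Our main result solves Santocanale's problem.

**Theorem 3 (universality).** *There is an explicit lattice identity $E$, failing in a bounded lattice $K_0$ with $20$ elements, that has the following property. Every finite semidistributive lattice $K$ is isomorphic to a derived lattice of a finite semidistributive lattice $L$ satisfying $E$. Moreover, one can arrange that:*

- *the derived lattice is the component of a cover $(0,o)$, with $o$ an atom;*
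- *$L$ has at most $3n+1$ join-irreducibles if $K$ has $n$;*
- *$L$ is bounded if $K$ is.*

Taking $K=K_0$ gives a finite bounded lattice $L$ with a derived lattice outside $\mathsf{HSP}(L)$. More strongly, finite bounded lattices generate the variety of all lattices [D1]. So the derived lattices of the finite bounded models of $E$ have no nontrivial identity in common.

## 2. Transposition lattices

For arbitrary elements $x,y$ of an arbitrary lattice $L$, put
$$L\langle x,y\rangle=\{d=(d_0,d_1)\in L^2:\ d_0=d_1\wedge y,\ \ d_1=d_0\vee x\},$$
ordered componentwise. These are the fixed pairs of the classical Galois connection behind Dedekind's transposition principle. The least element is $(x\wedge y,x)$ and the greatest is $(y,x\vee y)$. Directly from the definition,
$$d\le e\iff d_0\le e_0\iff d_1\le e_1\iff d_0\le e_1. \tag{1}$$

For $u\le y$ and $v\ge x$, the pairs
$$P(u)=\big((u\vee x)\wedge y,\ u\vee x\big),\qquad Q(v)=\big(v\wedge y,\ (v\wedge y)\vee x\big)$$
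belong to $L\langle x,y\rangle$. By (1), $P(u)\le d$ if and only if $u\le d_1$, and $d\le Q(v)$ if and only if $d_0\le v$. Hence $L\langle x,y\rangle$ is a lattice, with $d\vee e=P(d_0\vee e_0)$ and $d\wedge e=Q(d_1\wedge e_1)$. Explicitly,
$$\begin{aligned}(d\vee e)_1&=d_1\vee e_1=d_1\vee e_0=x\vee d_0\vee e_0,\\ (d\wedge e)_0&=d_0\wedge e_0=d_0\wedge e_1=y\wedge d_1\wedge e_1.\end{aligned}\tag{2}$$
If $L$ is complete, the same argument shows that $L\langle x,y\rangle$ is complete. Nonempty joins are then computed in coordinate $1$, and nonempty meets in coordinate $0$.

**Lemma 4.** *If $L$ is join-semidistributive or meet-semidistributive and $\gamma\le\delta$ in $\operatorname{Cov}(L)$, then $[\gamma,\delta]=L\langle\gamma_1,\delta_0\rangle$ as posets.*

*Proof.* Put $x=\gamma_1$ and $y=\delta_0$. Then $\gamma$ and $\delta$ are the bottom and top of $L\langle x,y\rangle$. The inclusion $[\gamma,\delta]\subseteq L\langle x,y\rangle$ holds by definition and preserves order.

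We claim that every $w\in[\gamma_0,\delta_1]$ satisfies $w\ge x$ or $w\le y$. Otherwise, since $\gamma$ and $\delta$ are covers,
$$x\wedge w=\gamma_0=x\wedge y,\qquad y\vee w=\delta_1=y\vee x.$$
Join-semidistributivity would give $\delta_1=y\vee(w\wedge x)=y$. Meet-semidistributivity would give $\gamma_0=x\wedge(w\vee y)=x$. Both are false, which proves the claim.

Let $d\in L\langle x,y\rangle$. Then $d_0\ne d_1$, because $x\not\le y$. If $d_0\le w\le d_1$, the claim gives $w\ge d_0\vee x=d_1$ or $w\le d_1\wedge y=d_0$. So $d$ is a cover.

Finally, if $d\le e$ componentwise, then (2) gives $d_1\wedge e_0=d_0$ and $d_1\vee e_0=e_1$. Thus $d\le e$ in $\operatorname{Cov}(L)$. ∎

**Lemma 5.** *If $L$ is completely semidistributive or free, every component of $\operatorname{Cov}(L)$ has a least and a greatest element.*

*Proof.* For a cover $\gamma$, the set
$$\{w:\ w\le\gamma_1,\ w\not\le\gamma_0\}=\{w:\ w\vee\gamma_0=\gamma_1\}$$
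has a least element $j=j(\gamma)$. In the completely semidistributive case, take the meet of the set. In a free lattice, take a canonical joinand of $\gamma_1$ not below $\gamma_0$; the canonical join representation refines every other join representation [FJN, Chapter I].

Every element strictly below $j$ lies below $j_*:=j\wedge\gamma_0$. So $(j_*,j)$ is a cover and $(j_*,j)\le\gamma$. If $\gamma\le\delta$, then $(j_*,j)\le\delta$, whence $j(\delta)\le j$. Strict inequality would give $j(\delta)\le j_*\le\delta_0$, which is false. Thus $j(\cdot)$ is constant on the component, and $(j_*,j)$ is its least element.

Dually, the greatest element is $(m,m\vee\gamma_1)$, where $m$ is the greatest element above $\gamma_0$ and not above $\gamma_1$. ∎

For finite semidistributive $L$, let $J(L)$ be the set of join-irreducibles. For $j\in J(L)$, let $\kappa(j)$ be the greatest element above $j_*$ and not above $j$. The map $\kappa$ is a bijection onto the set of meet-irreducibles. Write $\partial_jL$ for the component of $(j_*,j)$. By Lemmas 4 and 5, the derived lattices of $L$ are exactly
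$$\partial_jL=L\langle j,\kappa(j)\rangle,\qquad j\in J(L). \tag{3}$$

## 3. Proofs of Theorems 1 and 2

**Proposition 6.** *For every lattice $L$ and all $x,y\in L$, the lattice $L\langle x,y\rangle$ inherits each property listed in Theorem 1.*

*Proof.* **(a)** Fix a colouring $\chi$, and assign an element $d^z\in L\langle x,y\rangle$ to each variable $z$. In $L$, assign to $z$ the coordinate $d^z_{\chi(z)}$.

By (2) and induction, the value in $L$ of a polarized term $t$ is coordinate $\chi(t)$ of its value in $L\langle x,y\rangle$. By (1), a polarized inequality therefore holds under one assignment exactly when it holds under the other. So any failure of a polarized universal sentence in $L\langle x,y\rangle$ gives a failure in $L$.

It remains to write the named laws in polarized form. Their duals follow by exchanging the colours.

- Join-semidistributivity says that $b\le a\vee c$ and $c\le a\vee b$ imply $b\le a\vee(b\wedge c)$. Give $a$ colour $1$ and $b,c$ colour $0$.
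- The Jónsson–Rival identities [JR] are $b_n\le a\vee(b\wedge c)$, where $b_0=b$, $c_0=c$, $b_{k+1}=b\wedge(a\vee c_k)$ and $c_{k+1}=c\wedge(a\vee b_k)$. Use the same colouring.
- Huhn's $n$-distributive law is
$$a\wedge\bigvee_{i=0}^n b_i\ \le\ \bigvee_{i=0}^n\Big(a\wedge\bigvee_{k\ne i}b_k\Big).$$
Add a new variable $c$ as the first joinand on the right and bracket from the left. The resulting identity is equivalent, since $c$ can be taken to be the meet of the other variables. Give $a$ colour $0$ and all other variables colour $1$.
- Whitman's condition says that $a\wedge b\le c\vee d$ implies one of $a\le c\vee d$, $b\le c\vee d$, $a\wedge b\le c$, $a\wedge b\le d$. Give $a,b$ colour $0$ and $c,d$ colour $1$.

**(b)** We use the standard criterion of Jónsson and Nation. A *join cover* of $w$ is a finite nonempty set $C$ with $w\le\bigvee C$. It is *nontrivial* if $w$ is below no member of $C$. A set $C$ *refines* $C'$ if every member of $C$ is below a member of $C'$.

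Let $D_0$ be the set of elements with no nontrivial join cover. Let $D_{k+1}$ be the set of $w$ such that every nontrivial join cover of $w$ is refined by a join cover of $w$ contained in $D_k$. A finitely generated lattice is lower bounded if and only if it equals $\bigcup_k D_k$ [FJN, Theorem 2.13].

Suppose $L$ is lower bounded. Let $F$ be free on a finite nonempty set $Z$, let $h:F\to L\langle x,y\rangle$ be a homomorphism, and let $d\in L\langle x,y\rangle$. By (2), we may replace $L$ by its sublattice generated by $x$, $y$, $d_0$ and the $h(z)_0$ for $z\in Z$. Then $L=\bigcup_kD_k$.

Let $H_0\subseteq F$ be the set of meets of generators, and let $H_{k+1}$ be the set of meets of joins of members of $H_k$. Each $H_k$ is finite, is closed under meets, and contains $0_F=\bigwedge Z$.

*Claim.* If $w\in D_k$ and $w\le h(t)_0$, then there is $t'\in H_k$ with $t'\le t$ and $w\le h(t')_0$.

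We induct on $k$ and, for fixed $k$, on the length of a term for $t$. If $t$ is a generator, take $t'=t$. If $t=t_1\wedge t_2$, take $t'=t_1'\wedge t_2'$ and use (2).

If $t=t_1\vee t_2$, then $\{x,h(t_1)_0,h(t_2)_0\}$ is a join cover of $w$. If $w\le h(t_i)_0$, use the induction on length. If $w\le x$, then $w\le x\wedge y$, and $t'=0_F$ works.

Otherwise the cover is nontrivial. Then $k\geq1$, and the cover is refined by a join cover $C\subseteq D_{k-1}$ of $w$. The set $C'=\{c\in C:c\not\le x\}$ is nonempty, and each $c\in C'$ lies below $h(t)_0$. Induction on $k$ gives $t_c\in H_{k-1}$ with $t_c\le t$ and $c\le h(t_c)_0$. Put $t'=\bigvee_{c\in C'}t_c\in H_k$. Then $t'\le t$ and
$$w\le y\wedge\Big(x\vee\bigvee C'\Big)\le y\wedge h(t')_1=h(t')_0 .$$
This proves the claim.

Choose $k$ with $d_0\in D_k$. If $\{t:h(t)\ge d\}$ is nonempty, the claim shows that the meet of its finitely many members in $H_k$ is its least element. Upper boundedness is dual.

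**(c)** Suppose $a\vee b=c$ in $L\langle x,y\rangle$ for all $b\in X\neq\emptyset$. By (2), $a_1\vee b_0=c_1$ for all $b\in X$. Hence $a_1\vee\bigwedge_{b\in X}b_0=c_1$, which says $a\vee\bigwedge X=c$. The other law is dual. ∎

Free lattices are semidistributive, so **Theorem 1 follows** from Lemmas 4 and 5 and Proposition 6.

**Lemma 7.** *If $L$ is finite and semidistributive and $x,y\in L$, then $L\langle x,y\rangle$ is isomorphic to a derived lattice of a sublattice of $L\times\mathbf 2$.*

*Proof.* Take the sublattice
$$M=\big([x\wedge y,y]\times\{0\}\big)\cup\big([x,x\vee y]\times\{1\}\big).$$
The element $j=(x,1)$ is an atom of $M$, and $\kappa(j)=(y,0)$. By (3), $\partial_jM$ consists of the pairs $((u,0),(v,1))$ with $u=v\wedge y$ and $v=u\vee x$. ∎

*Proof of Theorem 2.* By Theorem 1, derived lattices of members of $\mathcal K$ lie in $\mathcal K$ and inherit polarized sentences. So (ii) implies (i).

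For the converse, take new variables $\xi,\eta$ and translate terms by
$$z^*=\eta\wedge(\xi\vee z),\qquad (s\wedge t)^*=s^*\wedge t^*,\qquad (s\vee t)^*=\eta\wedge\big((\xi\vee s^*)\vee t^*\big).$$
Obtain $\Sigma^*$ from $\Sigma$ by replacing every inequality $s\le t$ with $s^*\le t^*$. Giving $\xi$ colour $1$ and all other variables colour $0$ polarizes $\Sigma^*$.

Assign $\xi\mapsto x$, $\eta\mapsto y$ and $z\mapsto w_z$ in $L$. By (2), the value of $t^*$ is coordinate $0$ of the value of $t$ in $L\langle x,y\rangle$ under $z\mapsto Q(x\vee w_z)$. Every $d\in L\langle x,y\rangle$ has the form $Q(x\vee d_0)$. Hence
$$L\models\Sigma^*\iff L\langle x,y\rangle\models\Sigma\ \text{ for all }x,y\in L .$$
Since $L\langle0,1\rangle\cong L$, the set $\Sigma^*$ implies $\Sigma$ on $\mathcal K$.

Now assume (i), and let $L\in\mathcal K$ satisfy $\Sigma$. We may assume $|L|>1$. Every sublattice of $L\times\mathbf 2$ then embeds in $L^2$, so it lies in $\mathcal K$ and satisfies $\Sigma$. By Lemma 7 and (i), every $L\langle x,y\rangle$ satisfies $\Sigma$. Thus $L\models\Sigma^*$. ∎

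## 4. Presentations by two partial orders

In this section all lattices are finite and semidistributive. The *Galois graph* of $L$ is the reflexive relation on $J(L)$ defined by
$$a\to b\iff a\not\le\kappa(b).$$

For a reflexive relation $\to$ on a finite set $S$, write $\operatorname{Out}(a)=\{b:a\to b\}$ and $\operatorname{In}(b)=\{a:a\to b\}$. Define
$$a\twoheadrightarrow b\iff\operatorname{Out}(a)\supseteq\operatorname{Out}(b),\qquad a\hookrightarrow b\iff\operatorname{In}(a)\subseteq\operatorname{In}(b).$$
For $T\subseteq S$, let $T^\perp$ be the set of vertices receiving no arrow from $T$, and ${}^\perp T$ the set of vertices sending no arrow to $T$. Let $\operatorname{Pairs}(\to)$ be the lattice of pairs $(T,F)$ with $F=T^\perp$ and $T={}^\perp F$, ordered by inclusion of $T$.

**Theorem (Reading–Speyer–Thomas [RST, Theorem 1.2]).** *A finite reflexive relation is isomorphic to the Galois graph of a finite semidistributive lattice $L$ if and only if:*

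1. *$\twoheadrightarrow$ and $\hookrightarrow$ are antisymmetric;*
2. *$a\twoheadrightarrow b\hookrightarrow a$ implies $a=b$;*
3. *$a\to b$ holds exactly when $a\twoheadrightarrow e\hookrightarrow b$ for some $e$.*

*In that case $L\cong\operatorname{Pairs}(\to)$. Moreover, $a\twoheadrightarrow b$ means $a\ge b$, and $a\hookrightarrow b$ means $\kappa(a)\ge\kappa(b)$.*

Every element is a meet of meet-irreducibles. So for $s\in J(L)$ and $X\subseteq J(L)$,
$$s\le\bigvee X\iff\operatorname{Out}(s)\subseteq\bigcup_{t\in X}\operatorname{Out}(t). \tag{4}$$

We need a more flexible form of this representation; compare [RST, §2.2]. A *presentation* is a finite set $S$ with two partial orders $\le_1,\le_2$ whose strict parts are disjoint. Its arrow relation is
$$a\to b\iff\text{some } e \text{ satisfies } e\le_1a\text{ and }e\le_2b .$$
We call such an $e$ a *witness*. The presentation is *graded* if some $\rho:S\to\mathbb N$ is strictly increasing for both orders. It *presents* $L$ if its arrow relation is the Galois graph of $L$.

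By the theorem above, every $L$ has the *full presentation*, in which $e\le_1a$ means $e\le a$, and $e\le_2a$ means $\kappa(e)\ge\kappa(a)$. Exchanging the two orders of a presentation reverses all arrows, and so dualizes the lattice.

**Lemma 8.** *Every presentation presents a finite semidistributive lattice. In it, $e\le_1a$ implies $e\le a$, and $e\le_2a$ implies $\kappa(e)\ge\kappa(a)$.*

*Proof.* By transitivity, $e\le_1a$ implies $a\twoheadrightarrow e$, and $e\le_2b$ implies $e\hookrightarrow b$. This gives one direction of condition 3. The other follows from $e\to e$. Reflexivity also shows that $\twoheadrightarrow$ and $\hookrightarrow$ are contained in $\to$.

Suppose $a\twoheadrightarrow b\to a$, and let $f$ witness $b\to a$. Then $b\to f$, so $a\to f$. A witness $g$ of $a\to f$ satisfies $g\le_1a$ and $g\le_2f\le_2a$. Disjointness forces $g=a$, so $f=a$, and therefore $a\le_1b$. A witness $g'$ of $a\to b$ now satisfies $g'\le_1a\le_1b$ and $g'\le_2b$. Hence $g'=b$, and $a=b$.

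Symmetrically, $a\to b\hookrightarrow a$ implies $a=b$. These two implications give conditions 1 and 2. ∎

**Lemma 9.** *A finite semidistributive lattice is bounded if and only if it has a graded presentation.*

*Proof.* Write $m^*$ for the upper cover of a meet-irreducible $m$. For distinct $a,b\in J(L)$, put
$$a\,A\,b\iff a\to b\text{ and }a\le\kappa(b)^*,\qquad a\,B\,b\iff b\to a\text{ and }b_*\le\kappa(a).$$
A finite semidistributive lattice is bounded if and only if $A\cup B$ has no cycle. This is the Jónsson–Nation criterion combined with Day's theorem that a finite semidistributive lower bounded lattice is bounded; see [FJN, Chapter II] or [S, §5].

In any presentation of $L$,
$$a\,A\,b\ \Rightarrow\ b<_1a,\qquad a\,B\,b\ \Rightarrow\ b<_2a. \tag{5}$$
Indeed, suppose $a\,A\,b$, and let $e$ witness $a\to b$. If $e\ne b$, then $\kappa(e)>\kappa(b)$, so $\kappa(e)\ge\kappa(b)^*\ge a\ge e$, which is impossible. Hence $b=e<_1a$. The second implication is dual. By (5), a graded presentation excludes cycles in $A\cup B$.

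Conversely, let $L$ be bounded. Choose an injective $\rho:J(L)\to\mathbb N$ with $\rho(b)<\rho(a)$ whenever $a\,A\,b$ or $a\,B\,b$. Define
$$\begin{aligned}e\le_1a&\iff e\le a\ \text{ and }\ \rho(e)\le\rho(a),\\ e\le_2a&\iff\kappa(e)\ge\kappa(a)\ \text{ and }\ \rho(e)\le\rho(a).\end{aligned}$$
These orders are contained in those of the full presentation. So they form a graded presentation, all of whose arrows belong to the Galois graph. They also satisfy (5), by (5) for the full presentation and the choice of $\rho$.

We show that every arrow $a\to b$ of the Galois graph has a witness for these orders, by induction on $\rho(a)+\rho(b)$.

Suppose $b\not\le a$. Choose $c\le a$ minimal with $c\not\le\kappa(b)$. Then $c$ is join-irreducible, $c\ne b$ and $b\,B\,c$. Thus $c<_2b$. Also $a\to c$, since $c\le a$. By induction $a\to c$ has a witness, and it witnesses $a\to b$ too.

The case $\kappa(a)\not\ge\kappa(b)$ is dual.

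In the remaining case, $b\le a$ and $\kappa(a)\ge\kappa(b)$. Then $b$ is a witness if $\rho(b)\le\rho(a)$, and $a$ is a witness otherwise. ∎

The next result extends the description of intervals in [RST, §4], which is the case $x\le y$.

**Proposition 10.** *The Galois graph of $L\langle x,y\rangle$ is isomorphic to the subgraph of the Galois graph of $L$ induced on*
$$S=\{a\in J(L):\ a\le y,\ x\le\kappa(a)\}.$$
*In particular, the Galois graph of $\partial_jL$ is obtained by deleting $j$ and all its in-neighbours and out-neighbours.*

*Proof.* In the full presentation, a witness of an arrow between members of $S$ lies in $S$. So the induced subgraph is the arrow relation of the restricted presentation, and it is a Galois graph by Lemma 8. It remains to identify its lattice of pairs with $L\langle x,y\rangle$.

We use the following fact.

$(*)$ If $u\le y$, $v\ge x$ and $u\not\le v$, then some $a\in S$ satisfies $a\le u$ and $v\le\kappa(a)$.

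To see this, choose $a\le u$ minimal with $a\not\le v$. Then $a$ is join-irreducible and $a_*\le v$, so $v\le\kappa(a)$.

For $d\in L\langle x,y\rangle$, put
$$T_d=\{a\in S:a\le d_0\},\qquad F_d=\{b\in S:d_1\le\kappa(b)\}.$$
Clearly $F_d\subseteq T_d^\perp$. If $b\in S\setminus F_d$, then $d_0\not\le\kappa(b)$. By $(*)$, some $a\in T_d$ has $\kappa(b)\le\kappa(a)$, and then $a\to b$. So $F_d=T_d^\perp$. Dually, $T_d={}^\perp F_d$.

The map $d\mapsto(T_d,F_d)$ preserves order. If $d\not\le e$, then $d_0\not\le e_1$, and $(*)$ gives an element of $T_d\cap F_e\subseteq T_d\setminus T_e$. So the map is an order embedding. It is onto: given a pair $(T,F)$, the element $d=P(\bigvee T)$ has $F_d=T^\perp=F$.

The last assertion follows from (3). ∎

## 5. Proof of Theorem 3

### The identity

Consider the terms
$$U=a\wedge(b_1\vee b_2\vee b_3),\qquad U'=\bigvee_{i<k}\big(a\wedge(b_i\vee b_k)\big),$$
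$$V=c\vee(g_1\wedge g_2\wedge g_3),\qquad V'=\bigwedge_{i<k}\big(c\vee(g_i\wedge g_k)\big).$$
The $2$-distributive law is $U\le U'$, and its dual is $V'\le V$. Each of them implies
$$U\wedge V'\le U'\vee V. \tag{6}$$

Take three more variables $r,s,t$, and put
$$\lambda=(r\wedge s)\vee(r\wedge t),\qquad\mu=r\wedge(s\vee t).$$
Let $E$ be the identity obtained from (6) by replacing each of its eight variables $z$ with $(z\vee\lambda)\wedge\mu$. Since $\lambda\le\mu$ always holds, $E$ says exactly that every interval $[\lambda(r,s,t),\mu(r,s,t)]$ satisfies (6).

**Lemma 11.** *A lattice that is the disjoint union of a $2$-distributive ideal and a dually $2$-distributive filter satisfies $E$.*

*Proof.* The ideal and the filter are the fibres of a homomorphism to $\mathbf 2$. Since $\lambda=\mu$ holds in $\mathbf 2$, each interval $[\lambda,\mu]$ lies in one fibre. It therefore satisfies (6). ∎

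**Lemma 12.** *The identity $E$ fails in a bounded lattice $K_0$ with $20$ elements.*

*Proof.* Start with the Boolean lattice of subsets of $\{1,2,3,4\}$, and double the element $12$ into a cover $12<p$. Call the resulting $17$-element lattice $N$. In it, $1\vee2=12$ and $123\wedge124=p$. Substitute
$$a=p,\quad (b_1,b_2,b_3)=(1,2,3),\quad c=12,\quad(g_1,g_2,g_3)=(123,124,134).$$
Then $U=V'=p$ and $U'=V=12$. So (6) fails in $N$.

Form $K_0$ by adding to $N$ a new bottom, a new top, and an element $t$ incomparable with every element of $N$. For $r=1_N$ and $s=0_N$ we get $[\lambda,\mu]=N$. So $E$ fails in $K_0$.

The lattice $K_0$ arises from $\mathbf 2^2$ by five interval doublings. Four of them expand one atom into $\mathbf 2^4$, and the fifth doubles $12$. Doubling an interval of a finite bounded lattice preserves boundedness [D2], so $K_0$ is bounded. ∎

### The construction

Let $K$ be finite and semidistributive, and choose a presentation $(S,\le_1,\le_2)$ of $K$. If $K$ is bounded, choose it graded, using Lemma 9.

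Take two further copies $S^i=\{a^i:a\in S\}$ of $S$, for $i=1,2$, and one new point $o$. Put
$$\widehat S=S\sqcup S^1\sqcup S^2\sqcup\{o\}.$$
For $i=1,2$, extend $\le_i$ to $\widehat S$ by declaring its strict relations to be exactly the following:

- $a^i<_ia$ for $a\in S$;
- $u<_iv$ for $u\in\{a,a^i\}$ and $v\in\{b,b^i\}$, whenever $a<_ib$ in $S$;
- $o<_ia^{3-i}$ for $a\in S$.

Thus, in the order $\le_i$, each point of $S$ is replaced by a two-element chain. Separately, $o$ is placed below the antichain $S^{3-i}$. Both relations are partial orders.

The strict pairs of $\le_i$ lie in $(S\cup S^i)\times(S\cup S^i)$ or in $\{o\}\times S^{3-i}$. A pair strict for both orders would therefore lie in $S\times S$, where there is none. So $\widehat S$ is a presentation. By Lemma 8 it presents a finite semidistributive lattice $\widehat L$, with $3|S|+1$ join-irreducibles.

**Step 1: if $K$ is bounded, so is $\widehat L$.** A grading $\rho$ of $S$ gives the grading
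$$\widehat\rho(o)=0,\qquad\widehat\rho(a^1)=\widehat\rho(a^2)=2\rho(a)+1,\qquad\widehat\rho(a)=2\rho(a)+2 .$$
Apply Lemma 9.

**Step 2: $\partial_o\widehat L\cong K$.** The point $o$ is minimal in both orders, so
$$\operatorname{Out}(o)=S^1\cup\{o\},\qquad\operatorname{In}(o)=S^2\cup\{o\}. \tag{7}$$
Deleting $o$ and its neighbours leaves exactly $S$. A witness of an arrow between two members of $S$ lies in $(S\cup S^1)\cap(S\cup S^2)=S$. Hence the subgraph induced on $S$ is the Galois graph of $K$. Apply Proposition 10.

**Step 3: $\widehat L$ is the disjoint union of $[0,\kappa(o)]$ and $[o,1]$.** The two intervals are disjoint because $o\not\le\kappa(o)$. By (7), the join-irreducibles below $\kappa(o)$ are exactly those in $S\cup S^1$. All other join-irreducibles lie above $o$, by Lemma 8. So every element not below $\kappa(o)$ is above $o$.

**Step 4: the ideal $[0,\kappa(o)]$ is $2$-distributive.** Let $s\in S\cup S^1$ and $X\subseteq S\cup S^1$ satisfy $s\le\bigvee X$. We show that $s$ lies below the join of at most two members of $X$.

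Write $s\in\{a,a^1\}$ with $a\in S$. Since $s\to a^1$, formula (4) gives $u\in X$ with $u\to a^1$. A witness of this arrow is $\le_2a^1$, so it is $a^1$ or $o$. It cannot be $o$, since $o\not\le_1u$. Hence $a^1\le_1u$. If $s=a^1$, then $s\le u$ and we are done.

Suppose $s=a$. By (4), there is $v\in X$ with $v\to a$. Consider any arrow $a\to z$ in $\widehat S$, with witness $e$.

- If $e\ne a$, then $e\le_1a^1\le_1u$, so $u\to z$.
- If $e=a$, then $a\le_2z$, so a witness of $v\to a$ also witnesses $v\to z$.

Thus $\operatorname{Out}(a)\subseteq\operatorname{Out}(u)\cup\operatorname{Out}(v)$, and $s\le u\vee v$ by (4).

Now evaluate $U$ and $U'$ in the ideal, and let $s\le U$ be join-irreducible. Take for $X$ the set of join-irreducibles lying below at least one of $b_1,b_2,b_3$. We obtain $s\le b_i\vee b_k$ for some $i<k$, so $s\le U'$. Hence $U\le U'$.

**Step 5: the filter $[o,1]$ is dually $2$-distributive.** The construction is symmetric under exchanging the indices $1$ and $2$. This exchange dualizes $\widehat L$ and swaps the roles of $o$ and $\kappa(o)$. So the assertion is Step 4 for the dual presentation.

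By Steps 3–5 and Lemma 11, $\widehat L$ satisfies $E$.

Finally, let $L$ be the interval $[o_*,\,o\vee\kappa(o)]$ of $\widehat L$. It is semidistributive, satisfies $E$, and is bounded if $K$ is. Each of its join-irreducibles has the form $o_*\vee s$ with $s\in\widehat S$, so there are at most $3|S|+1$ of them. In $L$ the element $o$ is an atom, and $\kappa(o)$ is unchanged. By (3) and Step 2,
$$\partial_oL=L\langle o,\kappa(o)\rangle=\widehat L\langle o,\kappa(o)\rangle\cong K .$$
Together with Lemma 12, this proves Theorem 3. ∎

## 6. Complements

**A positive case of Santocanale's problem.** If $L$ is $2$-distributive, then every $L\langle x,y\rangle$ embeds in $L$. Indeed, $d\mapsto d_0$ is injective and preserves meets, and
$$(d\vee e)_0=y\wedge(x\vee d_0\vee e_0)=(y\wedge d_1)\vee(y\wedge e_1)\vee\big(y\wedge(d_0\vee e_0)\big)=d_0\vee e_0 .$$
Dually, $d\mapsto d_1$ is an embedding if $L$ is dually $2$-distributive. So the problem has a positive answer under either law. By Section 5, an ideal satisfying one law and a complementary filter satisfying the other already allow every possible derived lattice.

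**Infinite lattices need a hypothesis on components.** The last sentence of Theorem 1 fails for general semidistributive lattices. In the Boolean lattice of subsets of $\{1,2,3\}$, replace the atom $3$ by an infinite chain $c_1>c_2>\cdots$. Every finite subset lies in a sublattice obtained from $\mathbf 2^3$ by repeatedly doubling single elements. So this lattice is semidistributive. The component of $(12,123)$ consists of that cover and the two incomparable covers $(1,13)$ and $(2,23)$. It is not a lattice.

**Links of canonical join complexes.** The faces of the canonical join complex of a finite semidistributive lattice are the sets of join-irreducibles with no arrows between distinct members [RST, §5]. By Proposition 10, the canonical join complex of $\partial_jL$ is the link of $j$ in that of $L$. Iterating, the link of every face is again the canonical join complex of a semidistributive lattice, which is bounded if $L$ is. The corresponding statement for arbitrary induced subcomplexes is false, as Segovia showed [Se].
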